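\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{An elementary proof of the sparse and $L^p\to L^q$ bounds for maximal functions along finite type curves and surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Zhai proved $L^p\to L^q$, sparse and weighted bounds for maximal averages over non-isotropic dilates of finite type curves and surfaces. We give a short self-contained proof of these bounds in the same ranges. No local smoothing, bilinear restriction or Kakeya theorem is assumed. The main step is a planar estimate that is uniform in the size of the cinematic curvature. It follows from two $L^2$ computations for products of waves.
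\end{abstract}

\tableofcontents

\section{Introduction}
Stein \cite{St} ($n\ge3$) and Bourgain \cite{Bo} ($n=2$) proved that the spherical maximal function
\[
\sup_{t>0}\Big|\int_{S^{n-1}}f(y-tx)\,d\sigma(x)\Big|
\]
is bounded on $L^p(\R^n)$ for $p>n/(n-1)$. Mockenhaupt--Seeger--Sogge \cite{MSS1,MSS2} obtained the planar case from a local smoothing estimate, which holds for general families of curves with cinematic curvature. For the supremum over $1\le t\le2$, Schlag \cite{Sc} and Schlag--Sogge \cite{SS} found the $L^p\to L^q$ bounds up to endpoints. Lacey \cite{La} converted these into sparse and weighted bounds.

Li--Wang--Zhai \cite{LWZ} extended this theory to curves and surfaces of finite type under non-isotropic dilations, following the $L^p$ results of Iosevich \cite{Io} and Li \cite{Li}. Their hardest case is the curve $(x,x^d\phi(x))$ with the dilations $(t,t^d)$, which almost preserve it. After rescaling, the piece $|x|\approx2^{-k}$ has cinematic curvature of size $\eps=2^{-mk}$, where $m$ is the order of vanishing of $\phi-\phi(0)$. One therefore needs estimates that remain uniform as $\eps\to0$.

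The proof in \cite{LWZ} relies on the variable coefficient local smoothing theorem of \cite{MSS2}, on Lee's bilinear and local smoothing theorems \cite{Le}, and on Li's $L^4$ theory for the degenerate operators \cite{Li}. Later, Li--Wang \cite{LW} treated fractal dilation sets, using results from \cite{Li,LWZ}. Nie--Yan--Yang \cite{NYY} found the sharp $L^4$ estimate for the degenerate operators by means of a variable coefficient form of the square function theorem of Guth--Wang--Zhang \cite{GWZ}.

Our purpose is to prove the bounds of \cite{LWZ} without any of these results. The argument has two parts:
\begin{enumerate}
\item a stopping-time argument that passes from a local continuity estimate to a sparse bound;
\item one estimate for families of plane curves, uniform in $\eps$, which covers all the localized operators except the exactly homogeneous one. That operator is dominated by a single convolution.
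\end{enumerate}
We assume only textbook tools: Plancherel's theorem, Schur's test, interpolation, one-dimensional stationary phase, van der Corput's lemma and the dyadic maximal theorem. The theorems stated in the next three subsections are those of \cite{LWZ}; our contribution is the proof. For examples showing the sharpness of the planar ranges we refer to \cite{LWZ}.

\subsection{Sparse domination}
Let $\sigma$ be a finite, compactly supported Borel measure on $\R^n$, not necessarily positive. Let $\delta_tx=(t^{a_1}x_1,\dots,t^{a_n}x_n)$ with all $a_j>0$, and put
\[
A_tf(y)=\int f(y-\delta_tx)\,d\sigma(x),\qquad
\M f=\sup_{t>0}|A_tf|,\qquad \M_0f=\sup_{1\le t\le2}|A_tf|.
\]
Replacing $t$ by a power of $t$ does not change $\M$. In statements about cubes and weights we therefore assume that all $a_j\ge1$.

A \emph{$\delta$-cube of generation $k\in\Z$} is an axis-parallel box with side lengths $2^{\lceil ka_j\rceil}$. A collection $\mathcal S$ of $\delta$-cubes is \emph{sparse} if there are disjoint sets $E_S\subset S$ with $|E_S|>|S|/4$. We write
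\[
\av f_{Q,p}=\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{1/p},\qquad
\Lambda_{\mathcal S,p,q'}(f,g)=\sum_{S\in\mathcal S}|S|\av f_{S,p}\av g_{S,q'}.
\]
With $\tau_zf=f(\cdot-z)$, the \emph{local continuity property} at $(p,q)$ states that, for some $\gamma>0$,
\begin{equation}\label{cont}
\|\M_0(f-\tau_zf)\|_q\lesssim|z|^\gamma\|f\|_p,\qquad |z|\le1.
\end{equation}

\begin{thm}\label{T:sparse}
Suppose that \eqref{cont} holds for a pair $1<p\le q<\infty$. Then for bounded, compactly supported $f$ and $g$,
\[
\int \M f\,|g|\lesssim\sup_{\mathcal S\ \mathrm{sparse}}\Lambda_{\mathcal S,p,q'}(f,g).
\]
\end{thm}

In \cite{LWZ}, \eqref{cont} is assumed on the interior of a polygon of exponents, and Theorem \ref{T:sparse} applies at each point of that interior. Our proof follows Lacey's scheme \cite{La}, but needs no reduction to characteristic functions. General principles of this kind are due to Beltran--Roos--Seeger \cite{BRS} and, in a setting that includes non-isotropic dilations, to Conde-Alonso--Di Plinio--Parissis--Vempati \cite{CDPV}.

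\subsection{$L^p\to L^q$ and continuity estimates for localized maximal functions}
Fix an integer $d\ge2$. The relevant sets of points $(\frac1p,\frac1q)$ are
\begin{align*}
\Delta_0&=\{\tfrac1{2p}<\tfrac1q\le\tfrac1p,\ \tfrac1q>\tfrac3p-1\}\cup\{(0,0)\},\\
\Delta_1&=\Delta_0\cap\{\tfrac1q>\tfrac1p-\tfrac1{d+1}\},\qquad\qquad
\Delta_2=\Delta_0\cap\{\tfrac1q>\tfrac{d+1}p-1\},\\
\Delta_3&=\{\tfrac1{2p}<\tfrac1q\le\tfrac1p,\ \tfrac1q>\tfrac2p-1,\ \tfrac1q>\tfrac1p-\tfrac1{d+1}\}\cup\{(0,0),(1,1)\}.
\end{align*}
Below, $\phi,\Phi,\Psi$ are smooth real functions, $\phi(0)\ne0$, $\Phi(0)\ne0$ and $c\in\R$. The smooth cutoff $\eta$ has sufficiently small support around the origin.

\begin{thm}[Curves in $\R^2$]\label{T:curves}
Let
\[
A_tf(y)=\int f\big(y-\delta_t(x,x^d\phi(x)+c)\big)\eta(x)\,dx.
\]
Then $\|\M_0f\|_q\lesssim\|f\|_p$ in the following cases:
\begin{enumerate}
\item[(a)] $da_1\ne a_2$, in the range $\Delta_1$ if $c=0$ and in the range $\Delta_2$ if $c\ne0$;
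\item[(b)] $da_1=a_2$, $c=0$, and $\phi-\phi(0)$ has a zero of finite order $m\ge1$ at $0$, in the range $\Delta_1$.
\end{enumerate}
The same bound holds for
\begin{enumerate}
\item[(c)] $A_tf(y)=\int_0^1f(y_1-tx,y_2-t^dx^d)\,dx$, in the range $\Delta_3$.
\end{enumerate}
\end{thm}

\begin{thm}[Surfaces in $\R^3$]\label{T:surfaces}
Let
\[
A_tf(y)=\int f\big(y-\delta_t(x_1,x_2,\Psi(x))\big)\eta(x)\,dx.
\]
Then $\|\M_0f\|_q\lesssim\|f\|_p$ in the following cases:
\begin{enumerate}
\item[(a)] $\partial_2\Psi(0)=0$, $\partial_2^2\Psi(0)\ne0$ and $2a_2\ne a_3$, in the range $\Delta_0$;
\item[(b)] $\Psi=c+x_2^d\Phi(x)$ and $da_2\ne a_3$, in the range $\Delta_1$ if $c=0$ and $\Delta_2$ if $c\ne0$;
\item[(c)] $\Psi=x_2^d\phi(x_2)$ with $\phi$ as in Theorem \ref{T:curves}(b) and $da_2=a_3$, in the range $\Delta_1$.
\end{enumerate}
\end{thm}

\begin{thm}[Continuity]\label{T:cont}
Each operator in Theorems \ref{T:curves} and \ref{T:surfaces} satisfies the inequality in \eqref{cont}, for all $z\in\R^n$, at every point of its range other than $(0,0)$ and $(1,1)$.
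\end{thm}

Here is the idea of the proof. At frequency $\lambda$, replacing the supremum in $t$ by an $L^q$ norm costs $(\eps\lambda)^{1/q}$, as in \cite{Li,LWZ}. So we seek space-time estimates for the measure $\eps\,dy\,dt$. Two are enough.

(i) \emph{An $L^4$ estimate with any power gain} (Lemma \ref{L4}). Since the size of the gain is irrelevant, we may split into sectors of angle $\lambda^{-1/3}$ by plain orthogonality. On each sector the phase may be replaced by its quadratic Taylor polynomial. We take the leading coefficient as the new time variable. The Jacobian is comparable to $\eps$, so the degeneracy disappears and one explicit phase remains. For that phase, the gain comes from the biorthogonality argument of Fefferman \cite{Fe} and C\'ordoba \cite{Co}. We iterate it as Bourgain--Demeter \cite{BD} do for the cone, a method that goes back to Pramanik--Seeger \cite{PS}. A rescaling of time by $\eps$ and a Taylor expansion on sectors also occur in \cite{NYY}.

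(ii) \emph{An $L^{5/2}\to L^5$ estimate with logarithmic loss} (Lemma \ref{L5}). Here we return to the bilinear $L^2$ method of Klainerman--Machedon \cite{KM} and Schlag--Sogge \cite{SS}, organized by a Whitney decomposition as in Tao--Vargas--Vega \cite{TVV}. The correct power of $\eps$ comes from one integration by parts in $t$.

Neither step needs spatial localization, an angular rescaling of the operator, or a distinction between $\eps\lambda\le1$ and $\eps\lambda>1$.

\subsection{Weighted inequalities for global maximal functions}
For a weight $w$ and $1<s<\infty$, define, with suprema over all $\delta$-cubes,
\[
[w]_{A_s}=\sup_Q\av w_{Q,1}\av{w^{1-s'}}_{Q,1}^{s-1},\qquad
[w]_{RH_s}=\sup_Q\av w_{Q,s}/\av w_{Q,1}.
\]

\begin{thm}\label{T:weights}
If \eqref{cont} holds and $1<p<r<q<\infty$, then
\[
\|\M\|_{L^r(w)\to L^r(w)}\lesssim\big([w]_{A_{r/p}}[w]_{RH_{(q/r)'}}\big)^\alpha,
\qquad \alpha=\max\Big(\frac1{r-p},\frac{q-1}{q-r}\Big).
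\]
In particular, this holds for each operator in Theorems \ref{T:curves} and \ref{T:surfaces} whenever $p<r<q$ and $(\frac1p,\frac1q)$ lies in its range.
\end{thm}

The passage from sparse forms to weights is due to Bernicot--Frey--Petermichl \cite{BFP}. We include the short argument.

\medskip
\noindent\textbf{Conventions.} The letter $\gamma$ denotes a positive exponent that may decrease from line to line. Averages are applied to Borel functions. It suffices to prove Theorems \ref{T:curves}--\ref{T:cont} for Schwartz functions. Indeed, after majorizing $|\eta|$ by a nonnegative cutoff, the maximal bounds extend by monotone convergence to nonnegative lower semicontinuous functions, and then by majorization to all of $L^p$. Then \eqref{cont} extends by density.

\section{Proof of the sparse and weighted bounds}
\subsection{Discretization}
For $s\in\{0,\frac13,\frac23\}^n$, let $\mathcal D^s$ consist of the $\delta$-cubes
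\[
\prod_{j=1}^n2^{l_j}\big([0,1)+i_j+(-1)^{l_j}s_j\big),\qquad l_j=\lceil ka_j\rceil,\quad k\in\Z,\ i\in\Z^n.
\]
Each grid is nested, and a cube and its parent have comparable measure. For each $k$, the middle thirds $\frac13Q$ of the cubes of generation $k$ in all $3^n$ grids cover $\R^n$. For $Q$ of generation $k$ put
\[
\M_Qf=\one_{\frac13Q}\sup_{t\in2^{k-k_0}[1,2]}|A_tf|.
\]
We fix $k_0$ so large, depending on $\supp\sigma$, that $\M_Qf=\M_Q(f\one_Q)$. Since
$\M f\le\sum_s\sup_{Q\in\mathcal D^s}\M_Qf$, we may work in one grid $\mathcal D$ from now on.

\begin{lem}\label{atoms}
Let $Q$ have generation $k$ and let $j\ge1$. If a bounded function $b$ has mean zero on every subcube of $Q$ of generation $k-j$, then
\[
\av{\M_Qb}_{Q,q}\lesssim2^{-j\gamma}\av b_{Q,p}.
\]
\end{lem}
\begin{proof}
We may assume that $b$ vanishes outside $Q$. Let $P(x)$ be the cube of generation $k-j$ containing $x$, let $v$ be the common volume of these cubes, and set $G_z(x)=b(x)\one_{P(x)}(x+z)$. Then $\int G_z(x)\,dz=v\,b(x)$ and $\int G_z(x-z)\,dz=\int_{P(x)}b=0$. Hence
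\[
b=\frac1v\int(G_z-\tau_zG_z)\,dz.
\]
Here $|G_z|\le|b|$, and $z$ ranges over a box of volume $2^nv$ on which $|\delta_{2^{k_0-k}}z|\lesssim2^{-j}$. By the triangle inequality, \eqref{cont} holds for $|z|\lesssim1$. Rescale it by $\delta_{2^{k-k_0}}$ and apply Minkowski's inequality.
\end{proof}

In particular, changing $f$ on a null set changes $\M_Qf$ only on a null set.

\subsection{The stopping-time argument}
\begin{proof}[Proof of Theorem \ref{T:sparse}]
Assume $g\ge0$. By monotone convergence it suffices to treat a finite family $\mathcal F\subset\mathcal D$. Choose disjoint sets $F_Q\subset Q$ such that $\sup_{Q\in\mathcal F}\M_Qf=\sum_{Q\in\mathcal F}\one_{F_Q}\M_Qf$.

The \emph{stopping cubes} of a cube $S$ are the maximal $P\subset S$ for which
\[
\av f_{P,p}>4\av f_{S,p}\quad\text{or}\quad\av g_{P,q'}>4\av g_{S,q'}.
\]
Their total measure is at most $|S|/2$. Let $\mathcal S$ consist of the maximal cubes of $\mathcal F$, their stopping cubes, the stopping cubes of those, and so on. Removing from each $S$ its stopping cubes shows that $\mathcal S$ is sparse. Let $\mathcal F_S$ be the set of $Q\in\mathcal F$ for which $S$ is the smallest member of $\mathcal S$ containing $Q$. It remains to show that
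\begin{equation}\label{tree}
\sum_{Q\in\mathcal F_S}\int_{F_Q}(\M_Qf)\,g\lesssim|S|\av f_{S,p}\av g_{S,q'}.
\end{equation}
If either average vanishes, so does the left side. Otherwise we normalize both to be $1$.

On $S$ write $f=f_0+\sum_lb_l$, where $b_l$ is the sum of $(f-|P|^{-1}\int_Pf)\one_P$ over the stopping cubes $P$ of $S$ of generation $l$. Maximality and dyadic differentiation give $|f_0|\lesssim1$ almost everywhere on $S$. So $f_0$ contributes at most $C\int_Sg\lesssim|S|$ to \eqref{tree}.

Let $Q\in\mathcal F_S$ have generation $k$. It lies in no stopping cube of $S$. Thus only the $b_{k-j}$ with $j\ge1$ can be nonzero on $Q$, and
\[
\alpha_Q:=\av{b_{k-j}}_{Q,p}\le2\av f_{Q,p}\le8,\qquad\beta_Q:=\av{g\one_{F_Q}}_{Q,q'}\le4.
\]
Since $p'\ge q'$, we have $\alpha_Q\beta_Q\le\alpha_Q^p+\beta_Q^{p'}\lesssim\alpha_Q^p+\beta_Q^{q'}$. By H\"older's inequality and Lemma \ref{atoms}, the terms with a fixed $j$ contribute at most a constant times
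\[
2^{-j\gamma}\sum_{Q\in\mathcal F_S}|Q|(\alpha_Q^p+\beta_Q^{q'})
\le2^{-j\gamma}\Big(\sum_l\|b_l\|_p^p+\int_Sg^{q'}\Big)\lesssim2^{-j\gamma}|S|.
\]
Summing in $j$ proves \eqref{tree}.
\end{proof}

\subsection{Weights}
\begin{proof}[Proof of Theorem \ref{T:weights}]
Put $W=[w]_{A_{r/p}}[w]_{RH_{(q/r)'}}$. By duality and the preceding proof, it suffices to show that, for a sparse collection $\mathcal S$ in one grid,
\begin{equation}\label{wform}
\Lambda_{\mathcal S,p,q'}(f,g)\lesssim W^\alpha\|f\|_{L^r(w)}\|g\|_{L^{r'}(w^{1-r'})}.
\end{equation}
Let $w_1=w^{-p/(r-p)}$, $w_2=w^{q/(q-r)}$, $e_1=\frac1p-\frac1r$ and $e_2=\frac1r-\frac1q$. For $S\in\mathcal S$ set
\[
Z=\av{w_1}_{S,1}^{e_1}\av{w_2}_{S,1}^{e_2}\le W^{1/r},\qquad X_i=w_i(S)/w_i(E_S)\ge1.
\]
Since $w_1^{e_1}w_2^{e_2}=1$, H\"older's inequality on $E_S$ gives $X_1^{e_1}X_2^{e_2}\lesssim Z$. Also $1+\max(\frac1{re_1},\frac1{r'e_2})=r\alpha$. Hence $ZX_1^{1/r}X_2^{1/r'}\lesssim W^\alpha$.

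Define $f_S^p=w_1(S)^{-1}\int_S|f|^p$ and $g_S^{q'}=w_2(S)^{-1}\int_S|g|^{q'}$. Then
\[
|S|\av f_{S,p}\av g_{S,q'}=Z\,w_1(S)^{1/r}w_2(S)^{1/r'}f_Sg_S
\lesssim W^\alpha\,w_1(E_S)^{1/r}f_S\;w_2(E_S)^{1/r'}g_S.
\]
The dyadic maximal theorem on $L^{r/p}(w_1)$, applied to $|f|^p/w_1$, gives $\sum_Sw_1(E_S)f_S^r\lesssim\int|f|^rw$. In the same way $\sum_Sw_2(E_S)g_S^{r'}\lesssim\int|g|^{r'}w^{1-r'}$. H\"older's inequality now yields \eqref{wform}.

The last assertion follows from Theorem \ref{T:cont}, since normalizing $\min_ja_j=1$ preserves the hypotheses of Theorems \ref{T:curves} and \ref{T:surfaces}.
\end{proof}

\section{Proofs of the $L^p\to L^q$ and continuity estimates}
\subsection{Preliminaries}
Let $\lambda\ge2$, and write $\omega=\xi_1/\xi_2$ for $\xi\in\R^2$.

\begin{lem}\label{sector}
{\rm(a)} Let $\mathfrak m(\xi)=M((\omega-\omega_0)/\theta,\xi_2/\lambda)$, where $\theta>0$ and $M$ is supported in a fixed compact subset of $\R\times(0,\infty)$. Then $\|\mathfrak m^\vee\|_1\lesssim\|M\|_{C^3}$.

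{\rm(b)} Let $\Omega_i$ be boundedly overlapping intervals of equal length. Suppose that the Fourier transform of $G_i(y,t)$ in $y$ is supported in $\{\lambda/2\le\xi_2\le4\lambda,\ \omega\in\Omega_i\}$. Then
\[
\Big\|\sum_iG_i\Big\|_q\lesssim\Big(\sum_i\|G_i\|_q^{q'}\Big)^{1/q'},\qquad2\le q\le\infty.
\]
\end{lem}
\begin{proof}
(a) A linear change of variables preserves $\|\mathfrak m^\vee\|_1$ and turns $\mathfrak m$ into $M(\zeta_1/\zeta_2,\zeta_2)$. Integrate by parts three times.

(b) Choose multipliers $\mathfrak m_i$ as in (a), with boundedly overlapping supports, equal to $1$ on these sets. The map $(G_i)\mapsto\sum\mathfrak m_i(D)G_i$ is bounded from $\ell^2L^2$ to $L^2$ and from $\ell^1L^\infty$ to $L^\infty$. Interpolate.
\end{proof}

We use (a) together with two observations on factors $e^{i\xi_2r(\omega)}$ with $r$ real. If $r$ is affine, the factor acts as a translation. If $r$ has bounded derivatives and vanishes to order $l$ at $\omega_0$, and $\theta=\lambda^{-1/l}$, then $\lambda r(\omega_0+\theta z)$ is bounded with all its derivatives for $|z|\lesssim1$. The factor can then be absorbed into $M$.

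For an interval $E$, $t_0\in E$ and $1<q<\infty$, the fundamental theorem of calculus and H\"older's inequality give
\begin{equation}\label{sob}
\Big\|\sup_{t\in E}|F(\cdot,t)|\Big\|_q^q\le\|F(\cdot,t_0)\|_q^q+q\int_E\|F(\cdot,t)\|_q^{q-1}\|\partial_tF(\cdot,t)\|_q\,dt.
\end{equation}

We also recall the Marcinkiewicz theorem \cite[Chapter V]{SW}. Suppose that a linear operator satisfies $\|U\one_Y\|_{q_i}\le C|Y|^{1/p_i}$ for $i=0,1$ and all sets $Y$ of finite measure, where $p_0\ne p_1$ and $q_0\ne q_1$. Then $\|U\|_{p\to q}\lesssim C$ at each strictly intermediate point $(\frac1p,\frac1q)$ with $p\le q$. The implicit constant depends only on the exponents.

\subsection{A uniform local smoothing estimate}
Let $\Omega$ be an interval of length $\approx1$, let $E\subset[1,2]$ be an interval, and let $0<\eps\le1$. Suppose that $h$ is smooth and real on $\Omega\times E$, and that
\begin{equation}\label{hyp}
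|\partial_\omega^jh|\lesssim_j1\quad(j\ge0),\qquad|h_{\omega\omega t}|\approx\eps,\qquad|h_{\omega\omega tt}|\lesssim\eps.
\end{equation}
Let $\chi$ be a smooth cutoff supported in $\Omega$ at distance $\gtrsim1$ from its endpoints, and let $\beta\in C_c^\infty((\frac12,2))$. Define
\[
u(\cdot,t)=T_tf=\big(e^{i\xi_2h(\omega,t)}\chi(\omega)\beta(\xi_2/\lambda)\widehat f\,\big)^\vee,
\qquad d\mu=\eps\,dy\,dt\ \text{ on }\R^2\times E.
\]
Constants depend only on the exponents and on the bounds for $h,\Omega,\chi,\beta$. In particular, they do not depend on $\eps$ or $\lambda$.

\begin{prop}\label{LS}
For $(\frac1p,\frac1q)\in\Delta_0\setminus\{(0,0)\}$ there is $\gamma>0$ such that
\[
\sup_{t\in E}\|T_tf\|_q+\lambda^{1/q}\|u\|_{L^q(\mu)}\lesssim\lambda^{1/2-\gamma}\|f\|_p.
\]
\end{prop}

This follows from two lemmas, in which $f\in L^2\cap L^\infty$.

\begin{lem}\label{L4}
$\displaystyle\int|u|^4\,d\mu\lesssim\lambda^{11/12}\|f\|_2^2\|f\|_\infty^2$.
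\end{lem}

\begin{lem}\label{L5}
$\displaystyle\int|u|^5\,d\mu\lesssim\lambda^{3/2}(\log\lambda)^{7/2}\|f\|_2^4\|f\|_\infty$.
\end{lem}

All three proofs use the standard angular decomposition. Take $0\le\varphi\in C_c^\infty((-1,1))$ with $\sum_{\nu\in\Z}\varphi(\cdot-\nu)=1$, and set
\[
\widehat{f_\nu}=\varphi(\lambda^{1/2}\omega-\nu)\chi(\omega)\beta(\xi_2/\lambda)\widehat f,
\qquad u_\nu(\cdot,t)=\big(e^{i\xi_2h(\omega,t)}\widehat{f_\nu}\big)^\vee.
\]
Only $O(\lambda^{1/2})$ consecutive indices occur. A \emph{block of size $N$} is a set $I=\{iN,\dots,iN+N-1\}$ with $i\in\Z$. We write $f_I=\sum_{\nu\in I}f_\nu$ and $u_I=\sum_{\nu\in I}u_\nu$. Then
\begin{equation}\label{basic}
\|u_\nu\|_\infty\lesssim\|f\|_\infty,\qquad\sum_{I\text{ of size }N}\|f_I\|_2^2\lesssim\|f\|_2^2.
\end{equation}
The first bound follows from Lemma \ref{sector}(a) with $\theta=\lambda^{-1/2}$, after subtracting from $h(\cdot,t)$ its tangent line at a point of the sector. The second follows from Plancherel's theorem.

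\begin{proof}[Proof of Proposition \ref{LS}, assuming the lemmas]
By Plancherel's theorem, \eqref{basic} and the Cauchy--Schwarz inequality, respectively,
\[
\|T_t\|_{2\to2}\lesssim1,\qquad\|T_t\|_{\infty\to\infty}\lesssim\lambda^{1/2},\qquad\|T_t\|_{2\to\infty}\lesssim\lambda.
\]
Thus $\|T_t\|_{p\to q}\lesssim\lambda^{1/2+1/p-2/q}$ for $2\le p\le q$. This bounds the first term, because $1/p<2/q$.

For the second term put $Uf=\lambda^{-1/2}u$. We have $\|U\one_Y\|_{L^q(\lambda\mu)}\lesssim C_\lambda|Y|^{1/p}$ with the following constants:
\[
\begin{array}{c|cccc}
(1/p,1/q)&(0,0)&(1/2,1/2)&(2/5,1/5)&(1/4,1/4)\\ \hline
C_\lambda&1&1&\log\lambda&\lambda^{-1/48}
\end{array}
\]
The last two entries come from Lemmas \ref{L5} and \ref{L4}. Every point of $\Delta_0\setminus\{(0,0)\}$ is a convex combination of these four points with positive weight on the last. At such a point H\"older's inequality gives $C_\lambda=\lambda^{-\gamma}$. The Marcinkiewicz theorem, applied between the points $(\frac1p,\frac1q)\pm(s,s)$ for small $s>0$, gives the strong type bound.
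\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
Let $K$ be a large absolute integer, to be fixed below. By splitting $\beta$ into $O(K^2)$ pieces, we may assume that
\begin{equation}\label{thin}
\lambda_0\le\xi_2\le(1+K^{-2})\lambda_0
\end{equation}
on all Fourier supports, for some $\lambda_0\in[\lambda/2,2\lambda]$.

\emph{Step 1: the model phase.} Fix a Schwartz function $\psi$ with $\supp\widehat\psi\subset[-1,1]$ and $|\psi|\ge1$ on the range of $\frac12h_{\omega\omega}$. For $s\in\R$ put
\[
v_I(\cdot,s)=\psi(s)\big(e^{is\xi_2\omega^2}\widehat{f_I}\big)^\vee.
\]
Its Fourier transform in $(y,s)$ is supported where $|\tau-\xi_2\omega^2|\le1$. Let $I$ have size $N=K^j$ with $j\ge1$, and let $J$ run over its $K$ sub-blocks of size $N/K$. We claim that
\begin{equation}\label{step}
\|v_I\|_{L^4(\R^3)}^4\le K^{3/2}\sum_J\|v_J\|_{L^4(\R^3)}^4.
\end{equation}

Write $\omega=\lambda^{-1/2}(\min I+Nz)$. Then $|z|\le1$ on $\supp\widehat{f_I}$, and $z=i/K+O(1/K)$ on the $i$th sub-block. Suppose that $v_{J_1}v_{J_2}$ is not orthogonal to $v_{J_3}v_{J_4}$. Then there are $\xi^{(i)}\in\supp\widehat{f_{J_i}}$ such that, with the signs $+,+,-,-$,
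\[
\sum\pm\xi_2^{(i)}=0,\qquad\sum\pm\xi_2^{(i)}\omega_i=0,\qquad\Big|\sum\pm\xi_2^{(i)}\omega_i^2\Big|\le4.
\]
Hence $\sum\pm\xi_2^{(i)}z_i=0$ and $|\sum\pm\xi_2^{(i)}z_i^2|\le4\lambda N^{-2}\le4\lambda K^{-2}$. By \eqref{thin},
\[
z_1+z_2-z_3-z_4=O(K^{-2}),\qquad z_1^2+z_2^2-z_3^2-z_4^2=O(K^{-2}),
\]
with absolute constants. Eliminating $z_2$ gives $(z_1-z_3)(z_1-z_4)=O(K^{-2})$. Therefore $(z_3,z_4)$ is within $O(1/K)$ of $(z_1,z_2)$ or of $(z_2,z_1)$. Each product $v_{J_1}v_{J_2}$ is thus orthogonal to all but at most $C_0$ such products, where $C_0$ does not depend on $K$. It follows that
\[
\|v_I\|_4^4=\Big\|\sum_{J_1,J_2}v_{J_1}v_{J_2}\Big\|_2^2
\le C_0\sum_{J_1,J_2}\|v_{J_1}\|_4^2\|v_{J_2}\|_4^2\le C_0K\sum_J\|v_J\|_4^4.
\]
Fixing $K\ge C_0^2$ proves \eqref{step}.

As in \eqref{basic}, Lemma \ref{sector}(a) gives $\|v_\nu(\cdot,s)\|_\infty\lesssim|\psi(s)|(1+|s|)^3\|f\|_\infty$. Also $\|v_\nu(\cdot,s)\|_2=|\psi(s)|\|f_\nu\|_2$. Iterating \eqref{step}, we obtain for every block of size $N=K^j$, $j\ge0$,
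\begin{equation}\label{model}
\|v_I\|_4^4\le N^{3/2}\sum_{\nu\in I}\|v_\nu\|_4^4\lesssim N^{3/2}\|f\|_\infty^2\sum_{\nu\in I}\|f_\nu\|_2^2.
\end{equation}

\emph{Step 2: the general phase.} Choose $N=K^j\approx\lambda^{1/6}$. For a block $I$ of this size with $f_I\ne0$, we have $|\omega-\omega_0|\lesssim\lambda^{-1/3}$ on $\supp\widehat{f_I}$, for some $\omega_0\in\supp\chi$. By Taylor's formula,
\[
h(\omega,t)=\ell(\omega,t)+s(t)\,\omega^2+r(\omega,t),\qquad s(t)=\tfrac12h_{\omega\omega}(\omega_0,t),
\]
where $\ell$ is affine in $\omega$ and $r$ vanishes to third order at $\omega_0$. Apply Lemma \ref{sector}(a), with $\theta=\lambda^{-1/3}$, to $e^{i\xi_2r}$ times a cutoff equal to $1$ on $\supp\widehat{f_I}$. This gives $\|u_I(\cdot,t)\|_4\lesssim\|v_I(\cdot,s(t))\|_4$. Since $|s'(t)|\approx\eps$, a change of variables yields
\[
\int|u_I|^4\,d\mu\lesssim\|v_I\|_{L^4(\R^3)}^4.
\]
There are $O(\lambda^{1/3})$ such blocks. By Lemma \ref{sector}(b), H\"older's inequality, \eqref{model} and \eqref{basic},
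\[
\int|u|^4\,d\mu\lesssim\lambda^{2/3}\sum_I\int|u_I|^4\,d\mu\lesssim\lambda^{2/3}\lambda^{1/4}\|f\|_\infty^2\|f\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
We now use blocks of size $N=1,2,4,\dots$. Two blocks of the same size are \emph{neighbors} if they are equal or adjacent. For blocks of size $N$, write $I\sim J$ if their parents are neighbors and, when $N\ge2$, they are not neighbors themselves. The sets $I\times J$ with $I\sim J$ partition $\Z^2$, so
\begin{equation}\label{whitney}
u^2=\sum_{N\lesssim\lambda^{1/2}}\ \sum_{I\sim J\text{ of size }N}u_Iu_J.
\end{equation}

\emph{Step 1: a bilinear estimate.} We claim that for $I\sim J$ of size $N$,
\begin{equation}\label{bil}
\int|u_Iu_J|^2\,d\mu\lesssim N^{-1}\lambda^{3/2}\log\lambda\;\|f_I\|_2^2\|f_J\|_2^2.
\end{equation}
Up to a constant, the Fourier transform of $u_Iu_J(\cdot,t)$ at $\zeta$ is $\int e^{i\Theta}G\,d\xi$, where
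\[
G=\widehat{f_I}(\xi)\widehat{f_J}(\zeta-\xi),\qquad
\Theta=\xi_2h(\omega,t)+(\zeta_2-\xi_2)h(\omega',t),\qquad\omega'=\frac{\zeta_1-\xi_1}{\zeta_2-\xi_2}.
\]
Put $\theta=N\lambda^{-1/2}$. It suffices to prove that, for fixed $\zeta$ and $\xi_2$,
\begin{equation}\label{oneD}
\eps\int_E\Big|\int e^{i\Theta}G\,d\xi_1\Big|^2dt\lesssim\theta^{-1}\log\lambda\int|G|^2\,d\xi_1.
\end{equation}
Indeed, the Cauchy--Schwarz inequality in $\xi_2$ costs a factor $\lambda$, and integration in $\zeta$ then gives \eqref{bil}.

The angular supports confine $\xi_1$ to an interval of length $O(\lambda\theta)$, on which $\omega,\omega'\in\Omega$. If $N=1$, then $\lambda\theta=\theta^{-1}$ and \eqref{oneD} follows from the Cauchy--Schwarz inequality. If $N\ge2$, then $|\omega-\omega'|\approx\theta$ on this interval, and
\[
\partial_{\xi_1}\Theta=h_\omega(\omega,t)-h_\omega(\omega',t).
\]
By \eqref{hyp}, $\partial_t\partial_{\xi_1}\Theta$ has constant sign and size $\approx\eps\theta$, while $\partial_t^2\partial_{\xi_1}\Theta=O(\eps\theta)$. So the difference $P(t)=\Theta(\xi_1,t)-\Theta(\tilde\xi_1,t)$ satisfies $|P'|\approx\eps\theta|\xi_1-\tilde\xi_1|\gtrsim|P''|$. One integration by parts and the trivial bound give
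\[
\Big|\int_Ee^{iP(t)}\,dt\Big|\lesssim(1+\eps\theta|\xi_1-\tilde\xi_1|)^{-1}.
\]
The integral of the right side in either variable is $O((\eps\theta)^{-1}\log\lambda)$. Expanding the square and applying Schur's test proves \eqref{oneD}.

\emph{Step 2: summation.} By \eqref{basic}, $\|u_Iu_J\|_\infty^{1/2}\lesssim N\|f\|_\infty$. This cancels the factor $N^{-1}$ in \eqref{bil}:
\[
\int|u_Iu_J|^{5/2}\,d\mu\lesssim H\|f_I\|_2^2\|f_J\|_2^2,\qquad H=\lambda^{3/2}\log\lambda\;\|f\|_\infty.
\]
Fix $N$. Each block has $O(1)$ partners. On the Fourier support of $u_Iu_J$ we have $\lambda\le\zeta_2\le4\lambda$, and $\zeta_1/\zeta_2$ lies between $\omega$ and $\omega'$. So Lemma \ref{sector}(b) applies with $q=5/2$, $q'=5/3$, and gives
\[
\int\Big|\sum_{I\sim J}u_Iu_J\Big|^{5/2}d\mu
\lesssim H\Big(\sum_{I\sim J}(\|f_I\|_2\|f_J\|_2)^{4/3}\Big)^{3/2}
\le H\Big(\sum_{I\sim J}\|f_I\|_2\|f_J\|_2\Big)^2\lesssim H\|f\|_2^4.
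\]
There are $O(\log\lambda)$ values of $N$ in \eqref{whitney}. The triangle inequality in $L^{5/2}(\mu)$ completes the proof.
\end{proof}

\subsection{Curves in $\R^2$}
\subsubsection{Families with small cinematic curvature}
Fix a compact interval $V$ and a compact interval $V'$ in its interior. Let $\Gamma$ and $\rho$ be smooth on $V\times[1,2]$, with $\Gamma$ real and $\rho$ supported in $V'\times[1,2]$. Assume that, for some $0<\eps\le1$ and all multi-indices $\alpha$,
\begin{equation}\label{cin}
\begin{gathered}
|\partial^\alpha\Gamma|+|\partial^\alpha\rho|\lesssim_\alpha1,\qquad|\partial^\alpha\Gamma_t|\lesssim_\alpha\eps,\\
|\Gamma_{xx}|\gtrsim1,\qquad|\Gamma_{xx}\Gamma_{xxt}-\Gamma_{xxx}\Gamma_{xt}|\gtrsim\eps.
\end{gathered}
\end{equation}
Let $b\in C^1([1,2])$ be real with $|b'|\le L\eps$, where $L\ge1$. Set
\[
B_tf(y)=\int f\big(y_1-x,\;y_2-b(t)-\Gamma(x,t)\big)\rho(x,t)\,dx.
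\]

\begin{prop}\label{planar}
Let $(\frac1p,\frac1q)\in\Delta_0\setminus\{(0,0)\}$ and $R\ge0$. If $\widehat f(\xi)=0$ for $|\xi|<R$, then
\[
\Big\|\sup_{1\le t\le2}|B_tf|\Big\|_q\lesssim L^{1/q}(1+R)^{-\gamma}\|f\|_p,
\]
uniformly in $\eps$, $L$ and $R$.
\end{prop}
\begin{proof}
Cut $[1,2]$ into $O(1)$ short intervals $E$. Since $|\Gamma_{xx}|\gtrsim1$, for each $E$ there is an interval $\Omega$ such that
\[
-\Gamma_x(V',t)\subset\Omega\subset-\Gamma_x(V,t),\qquad t\in E,
\]
and the first set stays at distance $\gtrsim1$ from the endpoints of $\Omega$. For $\omega\in\Omega$ let $x=x(\omega,t)$ solve $\Gamma_x(x,t)=-\omega$, and put $h(\omega,t)=-\omega x-\Gamma(x,t)$. Differentiation gives
\[
h_t=-\Gamma_t,\qquad h_{\omega\omega}=\frac1{\Gamma_{xx}},\qquad
h_{\omega\omega t}=-\frac{\Gamma_{xx}\Gamma_{xxt}-\Gamma_{xxx}\Gamma_{xt}}{\Gamma_{xx}^3},
\]
with the right sides evaluated at $(x(\omega,t),t)$. Thus \eqref{hyp} holds, and $h_t$ and all its derivatives are $O(\eps)$.

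By stationary phase \cite[Chapter 1]{So}, the multiplier of $B_t$ has the form
\[
e^{-i\xi_2b(t)}\big(e^{i\xi_2h(\omega,t)}\mathfrak a_t(\xi)+\mathfrak r_t(\xi)\big).
\]
Here $\mathfrak r_t$ is a Schwartz function and $|\partial^\alpha\mathfrak a_t(\xi)|\lesssim_\alpha|\xi|^{-1/2-|\alpha|}$, both with uniform bounds. The symbol $\mathfrak a_t$ is supported where $|\xi_2|\ge4$ and $\chi(\omega)=1$, for a cutoff $\chi$ as in the previous subsection.

For the remainder, we may multiply $\mathfrak r_t$ by a smooth cutoff to $|\xi|\ge R/2$ when $R\ge1$. Its kernel is then $O((1+R)^{-1}(1+|y|)^{-3})$. The range of $b$ has length at most $L$. So the supremum of this term is controlled by the maximum of $O(L)$ translates of $(1+R)^{-1}(1+|\cdot|)^{-3}*|f|$. Young's inequality gives the required bound.

Decompose $\mathfrak a_t$ dyadically into pieces supported where $\frac23\lambda\le\pm\xi_2\le\frac32\lambda$. Only $\lambda\gtrsim1+R$ contributes. By reflection it suffices to treat $\xi_2>0$. Take $\beta=1$ on $[\frac23,\frac32]$. The kernel of the piece of $\mathfrak a_t$ is $O(\lambda^{-1/2}k_\lambda)$, where $k_\lambda(y)=\lambda^2(1+\lambda|y|)^{-3}$. Its contribution is therefore at most a constant times
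\[
\lambda^{-1/2}\,k_\lambda*\sup_{t\in E}|F(\cdot,t)|,\qquad F(y,t)=T_tf(y_1,y_2-b(t)).
\]
Differentiating $F$ in $t$ introduces the multiplier $i\xi_2(h_t-b')$. Lemma \ref{sector}(a), with $\theta=1$, gives $\|\partial_tF(\cdot,t)\|_q\lesssim L\eps\lambda\|T_tf\|_q$. By \eqref{sob} and Proposition \ref{LS},
\[
\Big\|\sup_{t\in E}|F(\cdot,t)|\Big\|_q\lesssim\|T_{t_0}f\|_q+(L\lambda)^{1/q}\|u\|_{L^q(\mu)}\lesssim L^{1/q}\lambda^{1/2-\gamma}\|f\|_p.
\]
Since $\|k_\lambda\|_1\lesssim1$, summing over $\lambda\gtrsim1+R$ finishes the proof.
\end{proof}

\subsubsection{Finite type curves}\label{finite}
\begin{proof}[Proof of Theorem \ref{T:curves}(a) and (b)]
The point $(0,0)$ is trivial. At the other points we prove the stronger estimate
\begin{equation}\label{gain}
\|\M_0f\|_q\lesssim(1+R)^{-\gamma}\|f\|_p\qquad\text{if }\widehat f(\xi)=0\text{ for }|\xi|<R.
\end{equation}
Insert a partition of unity $\sum_k\varrho(2^kx)$, with $\varrho$ supported in $\frac12\le|x|\le2$, and treat the two signs of $x$ separately. Call the pieces $A_t^k$. Only large $k$ occur, since $\supp\eta$ is small. Let $D=\operatorname{diag}(2^{-k},2^{-dk})$. Replacing $x$ by $2^{-k}t^{-a_1}x$ gives $(A_t^kf)\circ D=2^{-k}B_t(f\circ D)$, where
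\begin{gather*}
\Gamma(x,t)=t^{a_2-da_1}x^d\phi(2^{-k}t^{-a_1}x),\qquad b(t)=c\,2^{dk}t^{a_2},\\
\rho(x,t)=t^{-a_1}\varrho(t^{-a_1}x)\,\eta(2^{-k}t^{-a_1}x).
\end{gather*}
The intervals $V',V$ can be chosen independent of $k$, with $0\notin V$.

In case (a) take $\eps=1$ and $l=d$. In case (b) take $\eps=2^{-mk}$ and $l=d+m$. In the latter case $\phi'(x)=x^{m-1}\tilde\phi(x)$ with $\tilde\phi$ smooth and $\tilde\phi(0)\ne0$, so
\[
\eps^{-1}\Gamma_t=-a_1t^{-ma_1-1}x^{d+m}\tilde\phi(2^{-k}t^{-a_1}x).
\]
In both cases, as $k\to\infty$,
\begin{equation}\label{limit}
\Gamma\to c_1(t)x^d,\qquad\eps^{-1}\Gamma_t\to c_2(t)x^l\qquad\text{in }C^\infty(V\times[1,2]),
\end{equation}
where $c_1$ and $c_2$ do not vanish. Consequently
\[
\eps^{-1}(\Gamma_{xx}\Gamma_{xxt}-\Gamma_{xxx}\Gamma_{xt})\to c_1c_2\,d(d-1)\,l\,(l-d+1)\,x^{d+l-4}\ne0.
\]
So \eqref{cin} holds uniformly for large $k$, and we may take $L\approx1+|c|2^{dk}$.

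The Fourier transform of $f\circ D$ vanishes for $|\xi|<2^{-dk}R$. Proposition \ref{planar} gives
\[
\Big\|\sup_{1\le t\le2}|A_t^kf|\Big\|_q\lesssim2^{-k\kappa}(1+2^{-dk}R)^{-\gamma}\|f\|_p,\qquad
\kappa=\begin{cases}1-(d+1)(\frac1p-\frac1q),&c=0,\\[2pt] 1-\frac{d+1}p+\frac1q,&c\ne0.\end{cases}
\]
The condition $\kappa>0$ is exactly the extra condition in $\Delta_1$ or $\Delta_2$. Decrease $\gamma$ so that $d\gamma<\kappa$. Since $(1+2^{-dk}R)^{-\gamma}\le2^{dk\gamma}(1+R)^{-\gamma}$, summing in $k$ proves \eqref{gain}.
\end{proof}

\subsubsection{Homogeneous curves}
\begin{proof}[Proof of Theorem \ref{T:curves}(c)]
As observed in \cite{LWZ}, a change of variables gives
\begin{equation}\label{homog}
tA_tf(y)=\int_0^tf(y_1-x,y_2-x^d)\,dx,
\end{equation}
so $\M_0f(y)\le\int_0^2|f|(y_1-x,y_2-x^d)\,dx$. This settles $p=q$.

For $p<q$, the dyadic pieces of this integral are rescaled copies of the operator $Bf(y)=\int_0^\infty f(y_1-x,y_2-x^d)\varrho(x)\,dx$. Their norms are $2^{-k+k(d+1)(1/p-1/q)}\|B\|_{p\to q}$, and the first factor is summable over $k\ge-1$ in $\Delta_3$.

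The bound for $B$ is classical. Its Littlewood--Paley piece at frequency $\lambda$ has norm $O(1)$ on $L^1$ and on $L^\infty$. The norm on $L^2$ is $O(\lambda^{-1/2})$ by stationary phase. The norm from $L^1$ to $L^\infty$ is $O(\lambda)$, since the kernel is bounded by $C\int\lambda^2(1+\lambda|y_1-x|)^{-2}dx$. Interpolation gives $O(1)$ at $(\frac23,\frac13)$, and then $O(\lambda^{-\gamma})$ inside the triangle with vertices $(0,0)$, $(1,1)$, $(\frac23,\frac13)$. This open triangle contains all points of $\Delta_3$ with $p<q$. Sum over dyadic $\lambda\ge1$.
\end{proof}

\subsection{Surfaces in $\R^3$}
\begin{proof}[Proof of Theorem \ref{T:surfaces}]
Again $(0,0)$ is trivial. We freeze one variable, as in \cite{Li,LWZ}. With $y=(y_1,y')$ and $v=t^{a_1}x_1$,
\begin{equation}\label{slice}
A_tf(y)=\int_{|v|\le v_0}A_{t,v}[f(y_1-v,\cdot)](y')\,dv,
\end{equation}
where $v_0$ is small and
\[
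A_{t,v}g(y')=\int g\big(y_2-t^{a_2}x,\;y_3-t^{a_3}\Psi(t^{-a_1}v,x)\big)\,t^{-a_1}\eta(t^{-a_1}v,x)\,dx.
\]
We claim that these planar operators satisfy \eqref{gain} uniformly in $v$.

In case (a), replace $x$ by $t^{-a_2}x$ to obtain $\Gamma(x,t)=t^{a_3}\Psi(t^{-a_1}v,t^{-a_2}x)$. At $v=x=0$,
\[
\Gamma_{xx}=t^{a_3-2a_2}\partial_2^2\Psi(0)\ne0,\qquad\Gamma_{xxt}\ne0,\qquad\Gamma_{xt}=0.
\]
So \eqref{cin} holds with $\eps=1$ for small $v$ and $x$. Proposition \ref{planar} applies with $b=0$ and $L=1$.

In cases (b) and (c), use the argument of Subsection \ref{finite} with $(a_2,a_3)$ in place of $(a_1,a_2)$. The amplitudes have bounds uniform in $v$. In case (c) the function $\Gamma$ does not depend on $v$. In case (b) it is
\[
\Gamma(x,t)=t^{a_3-da_2}x^d\Phi(t^{-a_1}v,2^{-k}t^{-a_2}x),
\]
and \eqref{limit} holds with $\eps=1$, $l=d$ as $(2^{-k},v)\to0$. This proves the claim.

Suppose now that $\widehat f(\xi_1,\xi')=0$ for $|\xi'|<R$. By \eqref{slice} and the inequalities of Minkowski and Young,
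\begin{equation}\label{gain3}
\|\M_0f\|_q\lesssim(1+R)^{-\gamma}\Big\|\int_{|v|\le v_0}\|f(y_1-v,\cdot)\|_{L^p(\R^2)}\,dv\Big\|_{L^q(dy_1)}\lesssim(1+R)^{-\gamma}\|f\|_p.
\end{equation}
The case $R=0$ is the theorem.
\end{proof}

\subsection{Proof of the continuity estimates}
\begin{proof}[Proof of Theorem \ref{T:cont}]
For $|z|\ge1$ the estimate follows from the bounds already proved. Let $0<|z|<1$. Fix a Schwartz function $\vartheta$ on $\R^2$ with $\widehat\vartheta=1$ on the unit disc. For $R\ge1$ let $S_R$ denote convolution with $\vartheta_R=R^2\vartheta(R\,\cdot)$ in the last two variables. We first show that
\begin{equation}\label{high}
\|\M_0(f-S_Rf)\|_q\lesssim R^{-\gamma}\|f\|_p.
\end{equation}
Except for the homogeneous curve, this follows from \eqref{gain} or \eqref{gain3}. For that curve, the operator \eqref{homog} has multiplier $O(|\xi|^{-1/d})$ by van der Corput's lemma, and its $t$-derivative is a translation. So \eqref{sob} gives \eqref{high} for $p=q=2$, with $\gamma=1/(2d)$. Interpolation with Theorem \ref{T:curves}(c) extends it to $\Delta_3\setminus\{(0,0),(1,1)\}$.

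The convolution kernel of $A_tS_R$ is $A_t\vartheta_R(y)$ if $n=2$. If $n=3$, it is $A_{t,y_1}\vartheta_R(y')$ by \eqref{slice}, which is smooth and compactly supported in $y_1$. In both cases its gradient is $O(R^3(1+|y|)^{-4})$, uniformly for $t\in[1,2]$. By the mean value theorem, Young's inequality and \eqref{high},
\[
\|\M_0(f-\tau_zf)\|_q\lesssim(R^{-\gamma}+R^3|z|)\|f\|_p.
\]
Choose $R=|z|^{-1/4}$.
\end{proof}

\end{document}
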